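\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On a short solution of Boshernitzan's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of G\'orska, Lema\'nczyk
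and de la Rue which describes, through Furstenberg systems, the bounded
sequences orthogonal to every uniquely ergodic system. On the way we reprove
their description of the automorphisms disjoint from every ergodic one. The
measure-theoretic part reduces to the convexity and compactness of one set of
self-joinings, and needs neither measurable selectors nor a relative ergodic
decomposition. The passage to sequences needs neither a lifting lemma nor the
Jewett--Krieger theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and notation}
A \emph{system} $(X,\mu,T)$ is a standard Borel probability space with an
invertible measure-preserving map. We write $\ci_T$, or just $\ci$, for the
sigma-algebra of invariant Borel sets, and $M(X,T)$ for the set of invariant
probability measures. The ergodic decomposition is given by an invariant Borel
map $e:X\to M(X,T)$ with ergodic values, which generates $\ci$ modulo $\mu$.
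Its law is denoted by $\mub$. The conditional law of $x$ given $e(x)=\alpha$
is $\alpha$, so that $\mu=\int\alpha\,d\mub(\alpha)$.

For two systems $(X,\mu,T)$ and $(Z,\nu,R)$, let $J(\mu,\nu)$ be the set of
their \emph{joinings}, that is, of $T\times R$-invariant measures with
marginals $\mu$ and $\nu$. The systems are \emph{disjoint}, $\mu\perp\nu$,
when $\mu\ot\nu$ is the only joining. The central object of this note is
\[
 \ck(\mu):=\{\la\in J(\mu,\mu)\colon \la=\mu\ot\mu\text{ on }\ci\ot\ci\}.
\]
Thus a self-joining is in $\ck(\mu)$ exactly when it makes $e(x)$ and $e(x')$
independent. We call $\la\in\ck(\mu)$ \emph{relatively ergodic} if
$\ci_{T\times T}=\ci\ot\ci$ modulo $\la$.

\subsection{The problem and earlier work}
Let $\bfu:\N\to\D:=\{z\in\C\colon|z|\le1\}$. We write $\bfu\perp{\rm UE}$ if
\begin{equation}\label{eq:ort}
 \lim_{N\to\infty}\frac1N\sum_{n\le N}\bfu(n)\,g(R^nz)=0
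\end{equation}
whenever $R$ is a uniquely ergodic homeomorphism of a compact metric space
$Z$, $g\in C(Z)$ has zero mean, and $z\in Z$. Boshernitzan's problem asks which
sequences have this property. It is a relative of Sarnak's conjecture, whose
logarithmic version was proved for uniquely ergodic systems of zero entropy by
Frantzikinakis and Host \cite{FH}.

Extend $\bfu$ by zero to a point of $\D^\Z$. Let $S$ be the shift and
$\pi_0(x):=x_0$. The set of weak$^*$ limit points of
$\frac1N\sum_{n\le N}\delta_{S^n\bfu}$ is denoted by $V(\bfu)$, and the systems
$(\D^\Z,\kappa,S)$, $\kappa\in V(\bfu)$, are the \emph{Furstenberg systems}
of~$\bfu$.

For finite-valued sequences, Conze, Downarowicz and Serafin
\cite[Theorem~4.2]{CDS} reduced the problem to the absence of correlation
between Furstenberg systems and ergodic systems. G\'orska, Lema\'nczyk and de
la Rue \cite{GLR} then solved it by a criterion involving only the
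self-joinings of the Furstenberg systems; see \cite{ADKL} for later
developments. Glasner and Weiss \cite{GW} found a more direct proof of one part
of their work, the equivalence (i)$\Leftrightarrow$(iii) in Theorem~A below.
Our purpose is to give simpler proofs of the whole solution. Apart from
condition (iv) in Theorem~B, the four statements that follow come
from~\cite{GLR}.\footnote{We do not revisit the variants for characteristic
classes, or the applications, given in \cite{GLR}.}

\subsection{Results on measure-preserving systems}

\noindent{\bf Theorem~A} (\cite[Theorem~A]{GLR}). {\em For any system
$(X,\mu,T)$, the following are equivalent:\\
(i) It is disjoint from every ergodic system.\\
(ii) $\ck(\mu)=\{\mu\ot\mu\}$, that is, $T$ is a confined extension of its
invariant factor.\\
(iii) $\alpha\perp\beta$ for $\mub\ot\mub$-a.a.\ pairs $(\alpha,\beta)$ of
ergodic components.}

(The proof is in Section~\ref{s:A}.)

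\vspace{2ex}

Let $F_{\rm we}(\mu)\subset L^2(\mu)$ be the closed span of the functions
$\EE_\rho[g\,|\,X]$, where $(Z,\nu,R)$ is any ergodic system,
$\rho\in J(\mu,\nu)$ and $g\in L^2(\nu)$. Allowing only $g$ of zero mean, we
get $F_{{\rm we},0}(\mu)$. So $f\perp F_{{\rm we},0}(\mu)$ means that
\begin{equation}\label{eq:uncor}
 \int f\ot g\,d\rho=\int f\,d\mu\int g\,d\nu\quad\text{for all such }\nu,\rho,g,
\end{equation}
or again that $\EE_\rho[f\,|\,Z]$ is always constant. If $\int f\,d\mu=0$, this
is the same as $f\perp F_{\rm we}(\mu)$.

\vspace{2ex}

\noindent{\bf Theorem~B} (\cite[Theorem~C]{GLR}\footnote{It is stated there for
$\EE_\mu[f\,|\,\ci]=0$, that is, with $\widetilde F=0$. The general case is
noted in Section~4 of that paper.}). {\em Let $f\in L^2(\mu)$. Put
$F:=f\ot\ov f$ and
$\widetilde F:=\EE_\mu[f\,|\,\ci]\ot\EE_\mu[\ov f\,|\,\ci]$. The following are
equivalent:\\
(i) $f\perp F_{{\rm we},0}(\mu)$.\\
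(ii) $\EE_\la[F\,|\,\ci\ot\ci]=\widetilde F$ for every relatively ergodic
$\la\in\ck(\mu)$.\\
(iii) $\EE_\la[F\,|\,\ci_{T\times T}]=\widetilde F$ for every
$\la\in\ck(\mu)$.\\
(iv) $\int F\,d\la=|\int f\,d\mu|^2$ for every $\la\in\ck(\mu)$.}

(The proof is in Section~\ref{s:B}.)

\subsection{The answer to Boshernitzan's question}

\noindent{\bf Theorem~C} (\cite[Proposition~D and Theorem~C]{GLR}). {\em For
$\bfu:\N\to\D$, the following are equivalent:\\
(a) $\bfu\perp{\rm UE}$.\\
(b) $\pi_0\perp F_{{\rm we},0}(\kappa)$ for every $\kappa\in V(\bfu)$.\\
(c) For every $\kappa\in V(\bfu)$, the function $\pi_0\in L^2(\kappa)$
satisfies one (hence each) of the conditions (ii), (iii), (iv) of Theorem~B.}

(The proof is in Section~\ref{s:C}.)

\vspace{2ex}

The following complement turns (c) into a condition on the values of $\bfu$.

\vspace{2ex}

\noindent{\bf Proposition~D} (\cite[Proposition~8.1]{GLR}). {\em Suppose that
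$\frac1{N_k}\sum_{n\le N_k}\delta_{S^n\bfu}\to\kappa$. The self-joinings of
$\kappa$ are exactly the limits
\begin{equation}\label{eq:perm}
 \la=\lim_{k\to\infty}\frac1{N_k}\sum_{n\le N_k}
 \delta_{(S^n\bfu,\,S^{\phi_k(n)}\bfu)},
\end{equation}
where $\phi_k$ is a permutation of $\{1,\dots,N_k\}$ such that
$\phi_k(n+1)=\phi_k(n)+1$ for all but $o(N_k)$ values of $n$.}

(The proof is in Section~\ref{s:D}.)

\subsection{Comparison with the earlier proofs}
Both known proofs of Theorem~A first show that the disjoint pairs form a
$G_\delta$ set of pairs of automorphisms, and then apply a selection theorem:
Kallman's in \cite{GLR}, that of Kuratowski and Ryll-Nardzewski in \cite{GW}.
The converse in \cite{GW} also extracts an uncountable family of pairwise
disjoint components. Here we only lift one measure through a continuous map of
compact spaces, and the converse is a computation of one norm.

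In \cite{GLR}, Theorem~B rests on a relative ergodic decomposition due to
Austin and on a maximal orthogonal family. Condition (iv) removes the need for
both. It is linear in $\la$, so it can be tested on the extreme points of
$\ck(\mu)$, and these are relatively ergodic.

For Theorem~C, the proof in \cite{GLR} quotes the Jewett--Krieger theorem, the
lifting lemma of \cite{KKLR} and the orbital models of \cite{ALR}. We prove two
short lemmas instead. The main point is that a joining need not be lifted:
only one correlation has to survive, and a greedy choice of words preserves it.
In Proposition~D, independent random markers take the place of Rokhlin towers.

From ergodic theory we assume only the ergodic decomposition, relatively
independent joinings and the mean ergodic theorem (see \cite{Gl}).

\section{Preliminaries on the set $\ck(\mu)$}\label{s:prep}
If $\iota:X\to[0,1]$ is a Borel injection, then
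$x\mapsto(\iota(T^nx))_{n\in\Z}$ embeds our system in the shift on $[0,1]^\Z$.
We may therefore assume that $X$ is compact metric and $T$ is a homeomorphism.
Spaces of measures carry the weak$^*$ topology.

A finite invariant measure $\eta\ll\mu$ has an invariant density. Hence
\begin{equation}\label{eq:det}
 \text{a finite invariant measure $\eta\ll\mu$ is determined by its values on
 $\ci$.}
\end{equation}

\subsection{Compactness and a membership test}
\begin{Lemma}\label{l:K}
(a) The set $\ck(\mu)$ is convex and compact, and
$\la\mapsto\int f\ot g\,d\la$ is continuous on it for all $f,g\in L^2(\mu)$.\\
(b) A $T\times T$-invariant measure which agrees with $\mu\ot\mu$ on
$\ci\ot\ci$, and whose marginals are absolutely continuous with respect to
$\mu$, belongs to $\ck(\mu)$.
\end{Lemma}
\begin{proof}
On the compact convex set $J(\mu,\mu)$ we have
$|\int f\ot g\,d\la|\le\|f\|_2\|g\|_2$. Approximating $f$ and $g$ by continuous
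functions, we see that this integral is continuous in $\la$. So the conditions
$\la(A\times B)=\mu(A)\mu(B)$, $A,B\in\ci$, define a closed convex subset. For
(b), apply \eqref{eq:det} to each marginal.
\end{proof}

\subsection{From ergodic systems to $\ck(\mu)$ and back}
The next two constructions are standard. The first goes back at least to del
Junco and Rudolph \cite{JR}, and forms of both appear in \cite{GLR}.

\begin{Lemma}\label{l:to}
Let $(Z,\nu,R)$ be ergodic and $\rho\in J(\mu,\nu)$. There is $\la\in\ck(\mu)$
such that
\[
 \int f\ot\ov f\,d\la=\int\bigl|\EE_\rho[f\,|\,Z]\bigr|^2\,d\nu
 \quad\text{for all }f\in L^2(\mu).
\]
\end{Lemma}
\begin{proof}
Let $\rho_z$ be the conditional law of $x$ given $z$. Then
$\la:=\int\rho_z\ot\rho_z\,d\nu(z)$ is a self-joining satisfying the formula.
For $A\in\ci$, the function $z\mapsto\rho_z(A)$ is $R$-invariant, hence a.e.\
equal to $\mu(A)$. So $\la\in\ck(\mu)$.
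\end{proof}

\begin{Lemma}\label{l:from}
Let $\la\in\ck(\mu)$. Denote by $\la_\beta$ its conditional measure given
$e(x')=\beta$, and by $\la_{\alpha,\beta}$ its conditional measure given
$(e(x),e(x'))=(\alpha,\beta)$. Then $\la_\beta\in J(\mu,\beta)$ for
$\mub$-a.a.\ $\beta$, and $\la_{\alpha,\beta}\in J(\alpha,\beta)$ for
$\mub\ot\mub$-a.a.\ $(\alpha,\beta)$.
\end{Lemma}
\begin{proof}
These measures are invariant because $e$ is. For $B\in\ci$, the invariant
measure $\la(\,\cdot\times B)\le\mu$ agrees with $\mu(B)\mu$ on $\ci$, hence
everywhere by \eqref{eq:det}. Thus $x$ is independent of $e(x')$. Conditioning
on $e(x')$ therefore changes neither the law of $x$ nor its conditional law
given $e(x)$. The same holds with $x$ and $x'$ exchanged, and this identifies
all the marginals.
\end{proof}

\section{Disjointness from every ergodic system}\label{s:A}
In this section we prove Theorem~A.

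\subsection{Proof of (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (ii)}
Let $\la\in\ck(\mu)$. By Lemma~\ref{l:from}, (i) gives $\la_\beta=\mu\ot\beta$
a.e., and (iii) gives $\la_{\alpha,\beta}=\alpha\ot\beta$ a.e. In both cases,
integration yields $\la=\mu\ot\mu$.\qed

\subsection{Proof of (ii) $\Rightarrow$ (i)}
Let $\rho$ be a joining with an ergodic system $(Z,\nu,R)$. The measure $\la$
of Lemma~\ref{l:to} must be $\mu\ot\mu$. Hence $\EE_\rho[f\,|\,Z]=0$ whenever
$\int f\,d\mu=0$, that is, $\rho=\mu\ot\nu$.\qed

\subsection{Proof of (ii) $\Rightarrow$ (iii)}
For $\theta\in M(X\times X,T\times T)$, let $p(\theta)=(\theta_1,\theta_2)$ be
its pair of marginals. Consider the compact sets
\[
 C=\Bigl\{\theta\colon\int f\ot g\,d\theta\ \ge\
 \int f\,d\theta_1\int g\,d\theta_2+\vep\Bigr\},
\]
where $f,g$ run over a countable dense set of real continuous functions and
$\vep>0$ is rational. Their union consists of all non-product $\theta$. So the
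set of non-disjoint pairs is the countable union of the compact sets $p(C)$,
and in particular it is Borel.

If (iii) fails, one of the sets $D=p(C)$ has positive measure for
$m:=\mub\ot\mub$. There is a measure $Q$ on $C$ with $p_*Q=m|_D$. Indeed,
$m|_D$ is a limit of finitely supported measures on $D$; lift each of them to
$C$ and take a limit point. Set
\[
 \la:=\int_C\theta\,dQ(\theta)+\int_{D^c}\alpha\ot\beta\,dm(\alpha,\beta).
\]
This is a mixture of joinings whose pair of marginals $(\alpha,\beta)$ has law
$m$. Under almost every one of them, $(e(x),e(x'))=(\alpha,\beta)$ almost
surely. Hence $\la\in\ck(\mu)$. But
\[
 \int f\ot g\,d\la\ \ge\ \int f\,d\mu\int g\,d\mu+\vep\,m(D),
\]
so $\la\ne\mu\ot\mu$.\qed

\section{Functions uncorrelated with every ergodic system}\label{s:B}
In this section we prove Theorem~B. Note that
$\widetilde F=\EE_{\mu\ot\mu}[F\,|\,\ci\ot\ci]$. The implication (iii)
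$\Rightarrow$ (ii) is immediate.

\subsection{Proof of (i) $\Leftrightarrow$ (iv)}
Assume (i) and let $\la\in\ck(\mu)$. For a.a.\ $\beta$, we have
$f\in L^2(\beta)$, and $\la_\beta$ joins $\mu$ with the ergodic measure
$\beta$ by Lemma~\ref{l:from}. So \eqref{eq:uncor} gives
$\int F\,d\la_\beta=\int f\,d\mu\int\ov f\,d\beta$. Integrating in $\beta$, we
obtain (iv).

Conversely, let $\rho$ be a joining with an ergodic system $(Z,\nu,R)$, and put
$h:=\EE_\rho[f\,|\,Z]$. Lemma~\ref{l:to} and (iv) give
$\int|h|^2\,d\nu=|\int f\,d\mu|^2=|\int h\,d\nu|^2$. Thus $h$ is constant.\qed

\subsection{Proof of (iv) $\Rightarrow$ (iii)}
Let $\la\in\ck(\mu)$ and $A\in\ci_{T\times T}$. Choose a version
$0\le a\le1$ of $\EE_\la[\ind A\,|\,\ci\ot\ci]$. By Lemma~\ref{l:K}(b), the
measure $\ind A\,\la+(1-a)(\mu\ot\mu)$ belongs to $\ck(\mu)$. By (iv), it gives
$F$ the same integral as $\mu\ot\mu$ does. This is the first equality in
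\[
 \int_AF\,d\la=\int aF\,d(\mu\ot\mu)=\int a\widetilde F\,d(\mu\ot\mu)
 =\int a\widetilde F\,d\la=\int_A\widetilde F\,d\la.
\]
The others hold because $a$ and $\widetilde F$ are $\ci\ot\ci$-measurable. As
$A$ is arbitrary, (iii) follows.\qed

\subsection{Proof of (ii) $\Rightarrow$ (iv)}
We adapt the classical proof that extreme invariant measures are ergodic. Let
$\la$ be an extreme point of $\ck(\mu)$, and take $A$ and $a$ as above. By
Lemma~\ref{l:K}(b), both measures $(1\pm(\ind A-a))\la$ belong to $\ck(\mu)$.
Their midpoint is $\la$, so $\ind A=a$ $\la$-a.e. Therefore $\la$ is relatively
ergodic, and (ii) gives
\[
 \int F\,d\la=\int\widetilde F\,d\la=\Bigl|\int f\,d\mu\Bigr|^2.
\]
By Lemma~\ref{l:K}(a) and the Krein--Milman theorem, this value of
$\int F\,d\la$ extends from the extreme points to all of $\ck(\mu)$.\qed

\begin{Remark}
Sections~\ref{s:prep}--\ref{s:B} use no ergodic theorem. They apply without
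change to actions of a countable group, which is the setting of \cite{GW}.
\end{Remark}

\section{Sequences orthogonal to uniquely ergodic systems}\label{s:C}
\subsection{Approximation by uniquely ergodic subshifts}
The first lemma is a weak form of the Jewett--Krieger theorem \cite{Je,Kr},
close to an approximation theorem of Weiss (see \cite[Section~1]{CDS}). We use
the classical device of overwriting bad columns of towers. The proof is short
because no isomorphism is required and an odometer supplies the towers.

\begin{Lemma}\label{l:approx}
Let $(Z,\nu,R)$ be an ergodic extension of the dyadic odometer, $A$ a finite
set, $g:Z\to A$ measurable and $0<\vep<1$. There are a measurable $h:Z\to A$
with $\nu(h\ne g)<\vep$ and a uniquely ergodic subshift $Y\subset A^\Z$ which
contains $(h(R^nz))_{n\in\Z}$ for a.a.\ $z$.
\end{Lemma}
\begin{proof}
Let $\tau$ be the factor map to the $2$-adic integers, with
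$\tau\circ R=\tau+1$. For $L$ a power of $2$, cut each orbit just before the
points where $\tau\equiv0\bmod L$. Call the pieces \emph{$L$-blocks}. Every
$2L$-block is made of two $L$-blocks. The \emph{$h$-name} of a block is the
word formed by the values of a function $h$ along it.

Let $E_L\varphi(z)$ be the average of $\varphi$ over the $L$-block of $z$. The
operator $E_L$ is a contraction of $L^1(\nu)$ which fixes constants, and
$E_L(\psi\circ R-\psi)=O(1/L)$ for bounded $\psi$. By ergodicity, constants and
such coboundaries span a dense subspace. Hence
\begin{equation}\label{eq:EL}
 E_L\varphi\to\int\varphi\,d\nu\quad\text{in }L^1(\nu),
 \text{ for each }\varphi\in L^1(\nu).
\end{equation}

Start with $h_0=g$, $L_0=1$ and $W_0=A$. Suppose that the $h_{j-1}$-name of
every $L_{j-1}$-block lies in a set of words $W_{j-1}$. Let $p_j$ be the law on
$A^j$ of $(h_{j-1}\circ R^i)_{0\le i<j}$. Call a word \emph{good} if the vector
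of frequencies of its subwords of length $j$ is within $1/j$ of $p_j$ in
$\ell^1$. Apply \eqref{eq:EL} to the indicators of the finitely many events
$\{(h_{j-1}\circ R^i)_{0\le i<j}=w\}$. We find a power of two $L_j>L_{j-1}$
such that the $L_j$-blocks whose $h_{j-1}$-name is not good cover a set of
measure less than $\vep2^{-j}$. Let $W_j$ be the set of good words of length
$L_j$ that are concatenations of words of $W_{j-1}$; it is not empty. Define
$h_j$ from $h_{j-1}$ by writing one fixed word of $W_j$ on each of these bad
blocks. The $h_j$-name of every $L_j$-block now lies in $W_j$.

Since $\nu(h_j\ne h_{j-1})<\vep2^{-j}$, the functions $h_j$ converge a.e.\ to
some $h$ with $\nu(h\ne g)<\vep$. Let $Y_j$ be the subshift of all bi-infinite
concatenations of words of $W_j$. These subshifts decrease, and
$(h_k(R^nz))_n\in Y_j$ for $k\ge j$. So $Y:=\bigcap_jY_j$ contains
$(h(R^nz))_n$ for a.a.\ $z$.

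In a long window of any point of $Y_j$, the frequencies of words of length $j$
are within $1/j+j/L_j+o(1)$ of $p_j$, uniformly. Hence the marginals on $A^j$
of any two invariant measures on $Y$ are within $2/j+2j/L_j$ of each other.
This bound tends to $0$, while the distance is non-decreasing in $j$. So the
two measures are equal.
\end{proof}

\subsection{A greedy construction}
The idea of gluing longer and longer pieces of orbits of a uniquely ergodic
system comes from \cite{ALR}. Optimizing each piece separately is in the spirit
of the strong MOMO property of \cite{AKLR}.

\begin{Lemma}\label{l:greedy}
Let $A\subset\D$ be finite, and let $Y\subset A^\Z$ be a subshift with a unique
invariant measure $\nu$. Suppose that $c:=\re\int x_0y_0\,d\rho(x,y)>0$ for
some $\kappa\in V(\bfu)$ and $\rho\in J(\kappa,\nu)$. Then there is
$\bfv\in A^\Z$ whose orbit closure has $\nu$ as its only invariant measure,
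and such that
\[
 \limsup_{N\to\infty}\ \re\frac1N\sum_{n\le N}\bfu(n)\bfv(n)\ \ge\ c/2.
\]
\end{Lemma}
\begin{proof}
For $L\ge1$ and $x\in\D^\Z$, set
\[
 \Phi_L(x):=\max_{y\in Y}\ \re\sum_{0\le i<L}x_iy_i.
\]
This function is continuous and $|\Phi_L|\le L$. Integrating the inequality
$\Phi_L(x)\ge\re\sum_{0\le i<L}x_iy_i$ against $\rho$ gives
$\int\Phi_L\,d\kappa\ge cL$. As $\kappa\in V(\bfu)$, we can choose inductively
$M_0=0$ and $M_L\ge4L(M_{L-1}+L)$ so that
$\sum_{n\le M_L}\Phi_L(S^n\bfu)\ge cLM_L/2$. Some residue $r_L$ then satisfies
\begin{equation}\label{eq:residue}
 \sum_{n\le M_L,\ n\equiv r_L\ ({\rm mod}\ L)}\Phi_L(S^n\bfu)\ \ge\ cM_L/2.
\end{equation}
Cut $(M_{L-1},M_L]$ into intervals $[n,n+L)$ with $n\equiv r_L\bmod L$, and two
end intervals of length between $L$ and $2L$. On each $[n,n+L)$, let $\bfv$ be
a word of $Y$ attaining the maximum $\Phi_L(S^n\bfu)$. On each end interval,
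and on $(-\infty,0]$, let $\bfv$ agree with some point of $Y$. Then
$\re\sum_{n\le M_L}\bfu(n)\bfv(n)$ differs from the sum in \eqref{eq:residue}
by $O(M_{L-1}+L)=O(M_L/L)$. This proves the inequality.

A word $w$ which does not occur in $Y$ can occur in $\bfv$ only across a cut.
The gaps between consecutive cuts tend to infinity, so the frequency of $w$ in
long windows of $\bfv$ tends to $0$ uniformly. Every invariant measure on the
orbit closure of $\bfv$ therefore vanishes on the cylinder of $w$. So such a
measure is carried by $Y$, and equals $\nu$.
\end{proof}

\subsection{Proof of Theorem~C}
Conditions (b) and (c) are equivalent by Theorem~B.

\vspace{1ex}\noindent
(b) $\Rightarrow$ (a). Take $Z,R,g,z$ as in \eqref{eq:ort}, and let $\nu$ be
the invariant measure, which is ergodic. Every limit point $\rho$ of
$\frac1N\sum_{n\le N}\delta_{(S^n\bfu,R^nz)}$ joins some $\kappa\in V(\bfu)$
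with $\nu$. So $\int\pi_0\ot g\,d\rho=0$, and \eqref{eq:ort} follows.

\vspace{1ex}\noindent
(a) $\Rightarrow$ (b). Suppose that (b) fails. There are $\kappa\in V(\bfu)$,
an ergodic system $(Z,\nu,R)$, $\rho\in J(\kappa,\nu)$ and $g\in L^2(\nu)$ with
\[
 \int\pi_0\ot g\,d\rho\ \ne\ \int\pi_0\,d\kappa\int g\,d\nu.
\]
Since $\pi_0$ is bounded, this persists under small $L^1$ changes of $g$. So we
may assume that $g$ takes its values in a finite set $A\subset\C$. We may also
assume that $Z$ extends the dyadic odometer: replace it by an ergodic joining
with the odometer, and extend $\rho$ relatively independently over $Z$.

Take $h$ and $Y$ from Lemma~\ref{l:approx}, with $\vep$ small enough. The image
of $\rho$ under $(x,z)\mapsto(x,(h(R^nz))_n)$ joins $\kappa$ with the invariant
measure of $Y$, and under it $x_0$ and $y_0$ have non-zero covariance. After an
affine change of the alphabet, $A\subset\D$, $y_0$ has zero mean, and the
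integral of $x_0y_0$ is positive. Lemma~\ref{l:greedy} now gives a point $\bfv$
whose orbit closure is uniquely ergodic and violates \eqref{eq:ort}, with
$g=\pi_0$ and $z=\bfv$.\qed

\section{Self-joinings as limits along permutations}\label{s:D}
In this section we prove Proposition~D. A limit \eqref{eq:perm} has both
marginals equal to $\kappa$, and it is invariant by the condition on $\phi_k$.
For the converse, fix $\la\in J(\kappa,\kappa)$.

\subsection{Matching points}\label{ss:match}
This step follows \cite[Section~8.1]{GLR}. Let $E_k\subset\N$ be finite sets
with $|E_k|\to\infty$ and
$\frac1{|E_k|}\sum_{n\in E_k}\delta_{S^n\bfu}\to\kappa$. We claim that there
are permutations $\sigma_k$ of $E_k$ with
\[
 \frac1{|E_k|}\sum_{n\in E_k}\delta_{(S^n\bfu,\,S^{\sigma_k(n)}\bfu)}\to\la.
\]
Partition $\D^\Z$ into finitely many cells of small diameter with
$\kappa$-null boundaries. A cell $B$ contains $S^n\bfu$ for
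$(\kappa(B)+o(1))|E_k|$ indices $n\in E_k$. The matrix $(\la(B\times B'))$ has
row sums $\kappa(B)$ and column sums $\kappa(B')$. So some permutation sends
$(\la(B\times B')+o(1))|E_k|$ indices from $B$ to $B'$, for all $B,B'$ at once.
Letting the diameter tend to $0$ slowly with $k$ proves the claim.

\subsection{Matching blocks}
Fix $0<t<1$ and mark each positive integer independently with probability $t$.
Let $E^\ell$ be the set of marks $n$ for which the next mark is $n+\ell$. The
event $\{n\in E^\ell\}$ has probability $q_\ell:=t^2(1-t)^{\ell-1}$, and these
events are independent along each residue class modulo $\ell+1$. By the strong
law of large numbers and separability, almost surely the marks have density $t$
and
\[
 \frac1N\sum_{n\le N}\bigl(\ind{E^\ell}(n)-q_\ell\bigr)G(S^n\bfu)\to0
 \quad\text{for all }\ell\ge1\text{ and }G\in C(\D^\Z).
\]
Fix such a marking. For each $\ell$, the set
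$E^\ell_k:=E^\ell\cap[1,N_k-\ell+1]$ has $(q_\ell+o(1))N_k$ elements, and
Section~\ref{ss:match} provides permutations $\sigma^\ell_k$ of these sets. Put
\[
 \phi_k(n+i):=\sigma^\ell_k(n)+i\qquad(\ell\ge1,\ n\in E^\ell_k,\ 0\le i<\ell),
\]
and let $\phi_k$ fix the remaining points of $\{1,\dots,N_k\}$. This is a
permutation. Since $\la$ is invariant, the contribution of the blocks of length
$\ell$ to the average in \eqref{eq:perm} tends to $\ell q_\ell\la$. As
$\sum_\ell\ell q_\ell=1$, \eqref{eq:perm} holds. Moreover,
$\phi_k(n+1)=\phi_k(n)+1$ unless $n+1$ is marked, which happens for
$(t+o(1))N_k$ values of $n$. A diagonal argument with $t\to0$ ends the
proof.\qed

\begin{Remark}
By Theorem~C and Proposition~D, $\bfu\perp{\rm UE}$ if and only if
\[
 \lim_{k\to\infty}\frac1{N_k}\sum_{n\le N_k}\bfu(n)\ov{\bfu(\phi_k(n))}
 =\Bigl|\lim_{k\to\infty}\frac1{N_k}\sum_{n\le N_k}\bfu(n)\Bigr|^2
\]
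for all $(N_k)$ and $(\phi_k)$ as in Proposition~D whose limit $\la$ lies in
$\ck(\kappa)$. By the mean ergodic theorem and the proof of
Lemma~\ref{l:from}, the last requirement means that
$\frac1H\sum_{h\le H}\int G\ot(G'\circ S^h)\,d\la\to
\int G\,d\kappa\int G'\,d\kappa$ for all continuous $G,G'$, as observed in
\cite[Section~5]{GLR}.
\end{Remark}

\end{document}
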